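\documentclass[11pt, reqno]{amsproc}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\renewcommand{\H}{\mathbb{H}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of $D^{1,p}=N^{1,p}+\R$ on solid hyperbolic fillings]
{A short proof of the identity $D^{1,p}=N^{1,p}+\R$ on warped products and
solid hyperbolic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

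\begin{abstract}
Kangasniemi, Kline, Shanmugalingam, and Speight proved that the solid hyperbolic
fillings of a length space $Y$ with a local Poincar\'e inequality satisfy
$D^{1,p}=N^{1,p}+\R$ precisely when $p\le\beta/\alpha$, where $\alpha$ and
$\beta$ are the growth rates of the metric and of the measure. We give a short,
self-contained proof of this theorem and of its version for general warped
products. The identity comes from two applications of Minkowski's integral
inequality, one along rays and one along paths in $Y$. The argument also gives
the optimal Sobolev--Poincar\'e constant $p/\beta$, and a condition on $Y$ that
is both necessary and sufficient.
\end{abstract}

\maketitle

\noindent
{\small Mathematics Subject Classification (2020): Primary: 46E36.
Secondary: 30L15, 26D10.}

\tableofcontents

\section{Introduction}

Let $Z$ be an unbounded metric measure space and let $1\le p<\infty$. The
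functions of finite $p$-energy on $Z$ form the \emph{Dirichlet-Sobolev class}
$D^{1,p}(Z)$, and those among them that are $p$-integrable form the
\emph{Newtonian class} $N^{1,p}(Z)$. The identity
\begin{equation}\label{eq:identity}
  D^{1,p}(Z)=N^{1,p}(Z)+\R
\end{equation}
says that a function of finite energy carries no boundary data at infinity
other than a constant.

This identity fails under a wide range of geometric
hypotheses~\cite[Theorem~1.1]{GKS}. On the hyperbolic space $\H^n$, however, it
holds exactly for $p\le n-1$. This is due to Strichartz~\cite[Theorem~5.8]{Str},
and a second proof is given in~\cite{GKS}. Kangasniemi, Kline, Shanmugalingam,
and Speight~\cite{KKSS} found the same dichotomy in a large family of nonsmooth
spaces. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Solid hyperbolic fillings}\label{sub:fillings}

Fix $\alpha,\beta>0$ and a length metric measure space $(Y,d_Y,\mu_Y)$. Let
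$\omega(t)$ stand for either $e^t$ or $\sinh t$, and set
\begin{equation}\label{eq:model}
  X=[0,\infty),\qquad d\mu_X=\omega(t)^\beta\,dt,\qquad
  \varphi(t)=\omega(t)^\alpha,
\end{equation}
with the Euclidean metric on $X$. The warped product $X\times_\varphi Y$,
defined in Section~\ref{sec:warped}, is denoted by
$\H^\circ_{\alpha,\beta}(Y)$ if $\omega(t)=e^t$ and by $\H_{\alpha,\beta}(Y)$ if
$\omega(t)=\sinh t$. We call both spaces \emph{solid hyperbolic fillings} of
$Y$. As in~\cite{KKSS}, the second is considered only when $\mu_Y(Y)<\infty$,
so that its balls have finite measure.

\subsection{Main results}

The statements involve two inequalities, whose names we take from~\cite{KKSS}.

\begin{defn}
A metric measure space $Z$ is a \emph{$(p,p)$-Sobolev--Poincar\'e space with
constant $C$} if, whenever $g\in L^p(Z)$ is an upper gradient of
$u\in D^{1,p}(Z)$, some $c\in\R$ satisfies
\[
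  \norm{u-c}_{L^p(Z)}\le C\norm{g}_{L^p(Z)}.
\]
\end{defn}

Such a space plainly satisfies~\eqref{eq:identity}.

\begin{defn}
A metric measure space $Y$ is an \emph{$\infty$-weak local $(p,p)$-Poincar\'e
space} if each point of $Y$ is the center of a ball $B$ for which there is a
constant $C_B$ with
\[
  \norm{f-f_B}_{L^p(B)}\le C_B\norm{h}_{L^p(Y)}
\]
whenever $f$ is integrable over balls and $h$ is an upper gradient of $f$. Here
$f_B$ is the mean of $f$ over $B$.
\end{defn}

The first result is~\cite[Theorem~1.3]{KKSS}, in the more general
form~\cite[Theorem~6.1]{KKSS} and with an explicit constant.

\begin{theorem}\label{thm:filling}
Let $Y$ be a length metric measure space, let $\alpha,\beta>0$, and let
$1\le p<\infty$. Suppose that either $Z=\H^\circ_{\alpha,\beta}(Y)$, or
$\mu_Y(Y)<\infty$ and $Z=\H_{\alpha,\beta}(Y)$.
\begin{enumerate}
\item[(a)] If $p\le\beta/\alpha$ and $Y$ is an $\infty$-weak local
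$(p,p)$-Poincar\'e space, then $Z$ is a $(p,p)$-Sobolev--Poincar\'e space with
constant $p/\beta$. In particular, \eqref{eq:identity} holds.
\item[(b)] If $p>\beta/\alpha$ and $Y$ contains more than one point,
then~\eqref{eq:identity} fails.
\end{enumerate}
\end{theorem}

Part~(a) is deduced from the second result, which
is~\cite[Theorems~1.6 and~5.1]{KKSS}.

\begin{theorem}\label{thm:warped}
Let $X$ and $Y$ be length metric measure spaces with $\mu_X(X)=\infty$, and let
$1\le p<\infty$. Let $\varphi\colon X\to[0,\infty)$ be continuous and positive
$\mu_X$-a.e., and suppose that $\mu_Y(Y)<\infty$ or $\inf_X\varphi>0$. Assume
that
\begin{enumerate}
\item $X$ is a $(p,p)$-Sobolev--Poincar\'e space with constant $C_X$;
\item $Y$ is an $\infty$-weak local $(p,p)$-Poincar\'e space;
\item $1/\varphi\in L^\infty(E)\setminus L^p(E)$ for some measurable set
$E\subset X$.
\end{enumerate}
Then $Z=X\times_\varphi Y$ is a $(p,p)$-Sobolev--Poincar\'e space with constant
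$C_X$. In particular, \eqref{eq:identity} holds.
\end{theorem}

In both theorems we use the Poincar\'e inequality on $Y$ only through a
qualitative consequence, which we call $p$-ergodicity
(Definition~\ref{def:ergodic}). Section~\ref{sec:sharp}, which is not needed for
the two theorems, shows that this is the exact condition for the fillings. The
Gromov hyperbolicity of the fillings~\cite[Theorem~1.7]{KKSS} is a separate
result that we do not treat; see~\cite{KSSW} for an extension.

\subsection{Relation to earlier proofs}

We keep the outline that goes back to Strichartz~\cite{Str}; see
also~\cite[Section~5]{Pan}. On almost every slice $X\times\{y\}$, a function of
finite energy is close to a constant $c(y)$, and the task is to show that $c$
does not depend on $y$. In~\cite{KKSS} this is done by applying the Poincar\'e
inequality on almost every slice $\{x\}\times Y$, and comparing the resulting
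averages with $c$ in a weighted $L^p$-space on the product. We instead collapse
the upper gradient $g$ to the single function
\[
  h(y)=\norm{g(\cdot,y)}_{L^p(X)}.
\]
One inequality, \eqref{eq:key} below, shows that $c$ cannot change along a path
on which $h$ is integrable. No averages over balls are tracked, and no
quantitative estimate on $Y$ is needed. The proof for $\H^n$ in~\cite{GKS} also
makes no explicit use of a Poincar\'e inequality on the sphere. The
equivalence relation defined by such paths is taken from the theory of Ohtsuka's
main equivalence class property; see~\cite{JJRRS}.

The technical preparation also becomes unnecessary. The slicing lemma
of~\cite{KKSS} rests on a formula for the length of an arbitrary absolutely
continuous path in a warped product~\cite[Proposition~3.8]{KKSS}, whose proof
fills a subsection. We need only that slices are Lipschitz images of the
factors. On the half-line, \cite[Lemma~6.6]{KKSS} uses integration by parts,
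with extra arguments for $p=1$ and for weights that vanish. We cover all cases
at once by the classical proof of Hardy's inequality from Minkowski's
inequality. The underlying fact, that the outward flow contracts $L^p$-norms, is
familiar in $L^p$-cohomology~\cite{CT, Pan}. The counterexample in part~(b) is
essentially that of~\cite{KKSS} and~\cite[Section~5.1]{Pan}, but we check it
directly, without the tensorization result~\cite[Lemma~4.7]{KKSS}.

\section{Background}

\subsection{Conventions and standing assumptions}

A \emph{metric measure space} is a separable metric space with a Borel regular
outer measure that gives each ball finite positive measure. Thus our measures
are $\sigma$-finite, and all subsets of null sets are measurable. In a
\emph{length space}, the distance between two points is the infimum of the
lengths of the paths joining them. We write $a_+=\max\{a,0\}$, and $\chi_A$ for
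the characteristic function of $A$.

Besides Tonelli's theorem, we use Minkowski's integral inequality: if $F\ge0$
is a Borel function on $X\times I$, where $I$ is an interval, then
\[
  \norm{\int_I F(\cdot,s)\,ds}_{L^p(X)}\le\int_I\norm{F(\cdot,s)}_{L^p(X)}\,ds.
\]

\subsection{Paths and function spaces}

An absolutely continuous path $\gamma$ has a metric speed $\abs{\gamma'}$
almost everywhere, and $\int_\gamma g\,ds=\int g(\gamma(s))\abs{\gamma'(s)}\,ds$
for Borel functions $g\ge0$. This integral does not depend on the
parametrization, and every rectifiable path can be parametrized by arc length;
see~\cite[Section~5.1]{HKST}.

A Borel function $g\colon Z\to[0,\infty]$ is an \emph{upper gradient} of
$u\colon Z\to[-\infty,\infty]$ if
\[
  \abs{u(z)-u(z')}\le\int_\gamma g\,ds
\]
for each nonconstant rectifiable path $\gamma$ with end points $z,z'$. As usual,
the left side is read as $\infty$ if $u(z)$ or $u(z')$ is infinite. A measurable
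function belongs to $D^{1,p}(Z)$ if it is integrable over every ball and has an
upper gradient in $L^p(Z)$. It belongs to $N^{1,p}(Z)$ if it also lies in
$L^p(Z)$.

\subsection{Poincar\'e inequalities and equivalence classes}

Given a Borel function $h\colon Y\to[0,\infty]$, write $y\sim_h y'$ if $y=y'$,
or if some rectifiable path $\gamma$ from $y$ to $y'$ has
$\int_\gamma h\,ds<\infty$. This is an equivalence relation.

\begin{defn}\label{def:ergodic}
A metric measure space $Y$ is \emph{$p$-ergodic} if, for each non-negative Borel
function $h\in L^p(Y)$, every measurable $f\colon Y\to\R$ that is constant on
each $\sim_h$-class is a.e.\ equal to a constant.
\end{defn}

\begin{lemma}\label{lem:ergodic}
A connected $\infty$-weak local $(p,p)$-Poincar\'e space is $p$-ergodic.
\end{lemma}

\begin{proof}
Let $h$ and $f$ be as in the definition. Passing to $\arctan f$, we may assume
that $f$ is bounded. For each rectifiable path $\gamma$, either
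$\int_\gamma h\,ds=\infty$ or $f$ has the same value at both ends. Hence
$\eps h$ is an upper gradient of $f$ for every $\eps>0$. Letting $\eps\to0$ in
the Poincar\'e inequality, we see that $f$ is a.e.\ equal to a constant $a(y)$
on some ball centered at any given $y$. Since nonempty open sets have positive
measure, $a$ is locally constant, and therefore constant. Countably many of
these balls cover the space, so $f=a$ a.e.
\end{proof}

\section{Warped products of metric measure spaces}\label{sec:warped}

Let $X$ and $Y$ be length metric measure spaces. Let
$\varphi\colon X\to[0,\infty)$ be continuous and positive a.e., and suppose
that $\mu_Y(Y)<\infty$ or $\inf_X\varphi>0$. Fix a norm on $\R^2$ with
\[
  \max\{a,b\}\le\norm{(a,b)}\le a+b\qquad\text{for }a,b\ge0.
\]
All the coordinate-increasing unitary norms allowed in~\cite{KKSS} have this
property. For an absolutely continuous path $\gamma=(\gamma_X,\gamma_Y)$ in
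$X\times Y$, put
\[
  \ell_\varphi(\gamma)=\int
  \norm{\bigl(\abs{\gamma_X'},\,\varphi(\gamma_X)\abs{\gamma_Y'}\bigr)}\,ds,
\]
and let $d_\varphi(z,z')$ be the infimum of $\ell_\varphi$ over such paths from
$z$ to $z'$. The \emph{warped product} $Z=X\times_\varphi Y$ is the metric space
obtained by identifying points at $d_\varphi$-distance zero. With
$P\colon X\times Y\to Z$ the quotient map, its measure is
$\mu_Z(A)=(\mu_X\times\mu_Y)(P^{-1}(A))$.

All we need to know about $d_\varphi$ is contained in the following elementary
estimates; compare~\cite[Lemma~3.3]{KKSS}.

\begin{lemma}\label{lem:distance}
Let $z=(x,y)$ and $z'=(x',y')$.
\begin{enumerate}
\item We have $d_X(x,x')\le d_\varphi(z,z')\le d_X(x,x')+\varphi(x)\,d_Y(y,y')$.
\item If $\varphi\ge m$ on $B_X(x,r)$ and $d_\varphi(z,z')<r$, then
$m\,d_Y(y,y')\le d_\varphi(z,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the upper bound, follow an almost shortest path in $\{x\}\times Y$ and then
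one in $X\times\{y'\}$. For the lower bounds, note that each path $\gamma$ from
$z$ to $z'$ has $\ell_\varphi(\gamma)\ge\len(\gamma_X)$. If
$\ell_\varphi(\gamma)<r$, then $\gamma_X$ thus stays in $B_X(x,r)$, and so
$\ell_\varphi(\gamma)\ge m\len(\gamma_Y)$.
\end{proof}

In particular, $P$ is continuous and the $X$-coordinate is a $1$-Lipschitz map
on $Z$. If $\varphi(x)>m>0$, then the $Y$-coordinate is well defined and
$(1/m)$-Lipschitz near $P(x,y)$. So $P$ is a homeomorphism from
$\{\varphi>0\}\times Y$ onto an open subset of $Z$, and both of these sets have
null complement. It follows that $\mu_Z$ is Borel regular, that a function $u$
on $Z$ is measurable if and only if $u\circ P$ is, and that the two have the same
integral. We write $u(x,y)$ for $u(P(x,y))$.

Being a continuous image of $X\times Y$, the space $Z$ is separable and its
balls have positive measure. The preimage of $B_Z(P(x,y),r)$ lies in
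$B_X(x,r)\times Y$, and in $B_X(x,r)\times B_Y(y,r/m)$ if $m=\inf_X\varphi>0$,
so balls have finite measure. Thus $Z$ is a metric measure space.

\begin{lemma}\label{lem:slices}
Let $g$ be an upper gradient of $u$ on $Z$. Then $g(\cdot,y)$ is an upper
gradient of $u(\cdot,y)$ for every $y\in Y$, and $\varphi(x)g(x,\cdot)$ is an
upper gradient of $u(x,\cdot)$ whenever $\varphi(x)>0$.
\end{lemma}

\begin{proof}
An $L$-Lipschitz map $F$ into $Z$ multiplies metric speeds by at most $L$. So if
$F$ is also injective, then $L\,(g\circ F)$ is an upper gradient of $u\circ F$.
By Lemma~\ref{lem:distance}, this applies to $P(\cdot,y)$ with $L=1$ and to
$P(x,\cdot)$ with $L=\varphi(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:warped}}

Length spaces are connected, so $Y$ is $p$-ergodic by Lemma~\ref{lem:ergodic}.
We make no other use of hypothesis~(2).

\begin{proof}[Proof of Theorem~\ref{thm:warped}]
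Let $g\in L^p(Z)$ be an upper gradient of $u\in D^{1,p}(Z)$, and set
$h(y)=\norm{g(\cdot,y)}_{L^p(X)}$. By Tonelli's theorem, $h$ is a Borel function
with $\norm{h}_{L^p(Y)}=\norm{g}_{L^p(Z)}$.

By Lemma~\ref{lem:distance}(1), $u$ is integrable over products of balls.
Hence, for all $y$ in a set $Y_0$ of full measure, $u(\cdot,y)$ is measurable
and integrable over balls, and $h(y)<\infty$. Lemma~\ref{lem:slices} and
hypothesis~(1) then give numbers $c(y)\in\R$ with
\begin{equation}\label{eq:slice}
  \norm{u(\cdot,y)-c(y)}_{L^p(X)}\le C_X\,h(y)<\infty,\qquad y\in Y_0.
\end{equation}
Since $\mu_X(X)=\infty$, we have $c(y)\le\lambda$ if and only if
$\int_X(u(x,y)-\lambda)_+^p\,d\mu_X(x)<\infty$. So $c$ is measurable, again by
Tonelli's theorem.

Suppose that $y,y'\in Y_0$ are joined by a nonconstant rectifiable path
$\gamma$ with $\int_\gamma h\,ds<\infty$. By Lemma~\ref{lem:slices} and the
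triangle inequality, for a.e.\ $x\in X$ we have
\begin{equation}\label{eq:key}
  \frac{\abs{c(y)-c(y')}}{\varphi(x)}
  \le\frac{\abs{u(x,y)-c(y)}+\abs{u(x,y')-c(y')}}{\varphi(x)}
  +\int_\gamma g(x,\cdot)\,ds.
\end{equation}
As a function of $x$, the right side lies in $L^p(E)$. For the first term this
follows from~\eqref{eq:slice}, because $1/\varphi\in L^\infty(E)$. The second
term has $L^p(X)$-norm at most $\int_\gamma h\,ds$, by Minkowski's inequality.
Since $1/\varphi\notin L^p(E)$, we conclude that $c(y)=c(y')$.

We may therefore extend $c$ to the null set $Y\setminus Y_0$ so that it is
constant on each $\sim_h$-class, taking $c=0$ on the classes that miss $Y_0$. As
$Y$ is $p$-ergodic, $c$ is a.e.\ equal to a constant $c_0$. Taking the
$L^p(Y)$-norm of~\eqref{eq:slice} gives
$\norm{u-c_0}_{L^p(Z)}\le C_X\norm{g}_{L^p(Z)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:filling}}\label{sec:filling}

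Let $X$, $\mu_X$, and $\varphi$ be as in~\eqref{eq:model}. For both choices of
$\omega$, the function $e^{-t}\omega(t)$ is non-decreasing, and
$1\le\omega(t)\le e^t$ for $t\ge1$. Consequently $\mu_X(X)=\infty$, and
\begin{equation}\label{eq:threshold}
  \int_1^\infty\varphi^{-p}\,d\mu_X=\int_1^\infty\omega(t)^{\beta-\alpha p}\,dt
  \quad\text{is infinite if and only if}\quad p\le\beta/\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:filling}, part (a)]
We apply Theorem~\ref{thm:warped}. Hypothesis~(3) holds with $E=[1,\infty)$
by~\eqref{eq:threshold}, so it remains to verify hypothesis~(1) with
$C_X=p/\beta$.

Let $g\in L^p(X)$ be an upper gradient of $v\in D^{1,p}(X)$, and put
$G(t)=\int_0^\infty g(t+s)\,ds$. Since $\omega(t)\le e^{-s}\omega(t+s)$ for
$s\ge0$, we have
$\norm{g(\cdot+s)}_{L^p(X)}\le e^{-\beta s/p}\norm{g}_{L^p(X)}$. Minkowski's
inequality now yields
\[
  \norm{G}_{L^p(X)}\le\int_0^\infty e^{-\beta s/p}\,ds\,\norm{g}_{L^p(X)}
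  =\frac p\beta\norm{g}_{L^p(X)}.
\]
In particular, the non-increasing function $G$ is finite on $(0,\infty)$. As
$\abs{v(t)-v(t')}\le G(t)-G(t')$ for $0<t<t'$, the function $v$ has a finite
limit $c$ at infinity, and $\abs{v-c}\le G$ on $(0,\infty)$. This proves
hypothesis~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}, part (b)]
Choose $y_0\in Y$ and $0<r\le1$ so that the closed ball $B$ with center $y_0$
and radius $r$ is not all of $Y$. Set $f(y)=(r-d_Y(y,y_0))_+$ and
$\eta(t)=\min\{1,(t-1)_+\}$, and define
\[
  u(t,y)=\eta(t)f(y),\qquad
  g(t,y)=\chi_B(y)\left(\chi_{[1,2]}(t)
  +\frac{\chi_{[1,\infty)}(t)}{\varphi(t)}\right).
\]
Both functions vanish for $t<1$, so they are well-defined Borel functions on
$Z$. Moreover, $u$ is bounded, and $g\in L^p(Z)$ by~\eqref{eq:threshold}.

Let $\gamma=(\tau,\sigma)$ be a path in $Z$ parametrized by arc length. By the
observations following Lemma~\ref{lem:distance}, $\tau$ is $1$-Lipschitz, and on
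$\{\tau>0\}$ the path $\sigma$ is locally Lipschitz with
$\abs{\sigma'}\le1/\varphi(\tau)$ a.e. Since $u\circ\gamma$ vanishes on
$\{\tau<1\}$, it is Lipschitz. Almost everywhere on $\{\tau>0\}$, the product
rule gives
\[
  \abs{(u\circ\gamma)'}
  \le\chi_{[1,2]}(\tau)f(\sigma)+\eta(\tau)\chi_B(\sigma)\abs{\sigma'}
  \le g\circ\gamma.
\]
Hence $g$ is an upper gradient of $u$, and $u\in D^{1,p}(Z)$. However, $f$ is
continuous and nonconstant, so for every $c\in\R$,
\[
  \int_Z\abs{u-c}^p\,d\mu_Z
  \ge\mu_X([2,\infty))\int_Y\abs{f-c}^p\,d\mu_Y=\infty.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}
Let $Y$, $Z$, $\alpha$, $\beta$, and $p$ be as in Theorem~\ref{thm:filling}, and
suppose that $Y$ contains more than one point. Then~\eqref{eq:identity} holds if
and only if $p\le\beta/\alpha$ and $Y$ is $p$-ergodic.
\end{proposition}

\begin{proof}
We have already proved that the two conditions suffice and that the first is
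necessary. Suppose that $Y$ is not $p$-ergodic. Then there are a non-negative
Borel function $h\in L^p(Y)$ and a measurable function $f$ that is constant on
$\sim_h$-classes but not a.e.\ constant. We may assume that $\abs{f}\le1$. If
$\mu_Y(Y)<\infty$, take $\eta$ as in Section~\ref{sec:filling} and set
\[
  u(t,y)=\eta(t)f(y),\qquad
  g(t,y)=\chi_{[1,2]}(t)+\chi_{(0,\infty)}(t)\,e^{-2\beta t}h(y).
\]
Then $g\in L^p(Z)$. Let $\gamma=(\tau,\sigma)$ be parametrized by arc length,
with $\int_\gamma g\,ds<\infty$. On each compact interval where $\tau>0$, the
path $\sigma$ is Lipschitz and $h\circ\sigma$ is integrable, so $f\circ\sigma$
is constant. Hence $u\circ\gamma$ is Lipschitz with
$\abs{(u\circ\gamma)'}\le\chi_{[1,2]}(\tau)$ a.e., and $g$ is an upper gradient
of $u$. If $\mu_Y(Y)=\infty$, then $Z=\H^\circ_{\alpha,\beta}(Y)$ and $\sigma$
is Lipschitz on its whole domain. The same argument then applies to
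$u(t,y)=f(y)$ and $g(t,y)=e^{-2\beta t}h(y)$. In both cases $u\in D^{1,p}(Z)$,
while $u-c\notin L^p(Z)$ for every $c\in\R$ as in the proof of part~(b).
\end{proof}

\begin{remark}
When $\mu_Y(Y)<\infty$, the constant $p/\beta$ cannot be lowered. For
$\lambda>\beta/p$, the function $u(t,y)=e^{-\lambda t}$ lies in $L^p(Z)$ and has
the upper gradient $\lambda u$. As $\mu_Z(Z)=\infty$, we have $u-c\in L^p(Z)$
only for $c=0$. So any Sobolev--Poincar\'e constant of $Z$ is at least
$1/\lambda$, and we may let $\lambda\to\beta/p$.
\end{remark}

\end{document}
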